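# Which monoids admit nondegenerate representations of all their product systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide proved that every faithful continuous product system of C\*-correspondences over $\mathbb R_+$ has a continuous faithful nondegenerate representation. We show that this holds for a submonoid with nonempty interior of a σ-compact locally compact group if and only if the monoid is right Ore. For discrete cancellative monoids we give necessary and sufficient conditions for the corresponding statements about all faithful systems, proper faithful systems and, in the countable case, systems of Hilbert spaces. The three conditions are different. The last one settles Sundar's question "Is every product system concrete?" for all countable cancellative monoids.

## 1. Introduction

### Definitions

Let $P$ be a cancellative monoid with identity $e$, and let $B\ne0$ be a C\*-algebra. Left actions on correspondences are nondegenerate, and $\odot$ is the internal tensor product.

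A *product system* over $P$ is a family $(E_p)_{p\in P}$ of $B$-correspondences with an associative multiplication inducing bimodule unitaries $E_p\odot E_q\to E_{pq}$. Here $E_e=B$, and multiplication by $E_e$ is given by the module actions. The system is *faithful* if all left actions are injective, and *proper* if they are by compact operators. A *Hilbert product system* is a faithful system with $B=\mathbb C$.

A *representation* on a Hilbert space $H$ is a family of linear maps $\eta_p:E_p\to\mathcal B(H)$ such that $\pi=\eta_e$ is a \*-homomorphism and
$$\eta_p(\xi)^*\eta_p(\xi')=\pi(\langle \xi,\xi'\rangle),\qquad \eta_p(\xi)\eta_q(\zeta)=\eta_{pq}(\xi\zeta).$$
It is *faithful* if $\pi$ is injective, and *nondegenerate* if $\eta_p(E_p)H$ is total in $H$ for every $p$.

If $P$ is a topological monoid, a *continuous* product system comes with a linear space $\Gamma$ of sections such that $\{x_p:x\in\Gamma\}=E_p$ for every $p$, and the maps
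$$p\mapsto\langle x_p,y_p\rangle,\qquad (p,q)\mapsto\|x_py_q-z_{pq}\|\qquad(x,y,z\in\Gamma)$$
are continuous. This includes the continuous product systems of [11]. A representation is *continuous* if $p\mapsto\eta_p(x_p)$ is strongly continuous for all $x\in\Gamma$.

We call $P$ *right Ore* if $pP\cap qP\neq\emptyset$ for all $p,q$.

### Previous results

Faithful nondegenerate representations were known to exist in the following cases.

* **Arbitrary faithful systems.** The case $P=\mathbb N$ is due to Hirshberg [5] for full correspondences and to Skeide [10] in general. The case $P=\mathbb R_+$, both continuous and algebraic, is the main theorem of Skeide [11].
* **Proper faithful systems.** Discrete right Ore monoids are treated by Kwaśniewski–Szymański [8] and Albandik–Meyer [1].
* **Measurable Hilbert product systems.** Arveson [2] treated $\mathbb R_+$. Murugan and Sundar [9] treated cones in $\mathbb R^d$ and finitely generated subsemigroups of $\mathbb Z^d$. Sundar [12] treats Borel subsemigroups with nonempty interior of a second countable locally compact group $G$ in three cases: $G$ is abelian; $G$ is discrete and $P$ is normal; or $P$ is right Ore and has an order unit.

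A Hilbert product system with separable fibres is *concrete* if it comes from an $E_0$-semigroup. This is equivalent to having a measurable nondegenerate representation on a nonzero separable space. Sundar [12] asks whether every such system over a given semigroup is concrete, and gives counterexamples over semigroups that do not embed in groups. Hossain and Sundar [6] construct $E_0$-semigroups on Hilbert modules for Ore monoids with an order unit. They leave the non-Ore case open and raise the problem of determining the class of semigroups for which every product system comes from an $E_0$-semigroup.

### New results

**Theorem A.** *Let $P$ be a submonoid with nonempty interior of a σ-compact locally compact Hausdorff group. Every faithful continuous product system over $P$ has a continuous faithful nondegenerate representation if and only if $P$ is right Ore.*

No unitality, separability, fullness, properness or order unit is assumed.

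For the discrete theorem we need some order terminology. On a right $P$-set $Y$, write $x\le y$ if $y\in xP$. In any preordered set, put ${\uparrow}x=\{y:y\ge x\}$. An *up-set* is a subset that contains ${\uparrow}x$ whenever it contains $x$. The up-sets of $P$ are its right ideals, including $\emptyset$.

A *path* is a finite sequence whose consecutive terms are comparable. A subset is *connected* if any two of its points are joined by a path within it. In particular, $\emptyset$ is connected. An up-set is connected exactly when it is not a disjoint union of two nonempty up-sets. We never use "connected" in the topological sense.

Consider the following properties of a connected preordered set:

* $(I_2)$: the intersection of any two connected up-sets is connected;
* $(I_\infty)$: the intersection of any family of connected up-sets is connected.

**Theorem B.** *Let $P$ be a discrete cancellative monoid.*

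1. *Every faithful product system over $P$ has a faithful nondegenerate representation if and only if $P$ contains an increasing cofinal sequence.*
2. *Every proper faithful product system over $P$ has a faithful nondegenerate representation if and only if $P$ satisfies $(I_2)$.*
3. *Suppose $P$ is countable. Every Hilbert product system over $P$ with separable fibres is concrete if and only if $P$ satisfies $(I_\infty)$.*

The main theorem of [11] is the existence statement of Theorems A and B(1) for $P=\mathbb R_+$. Section 6 shows that the three conditions in Theorem B are distinct. In particular, non-concrete Hilbert product systems exist over submonoids of groups, already over $\mathbb N\times\mathbb F_2^+$. We also remove the additional hypotheses from Sundar's measurable theorem (Proposition 3.2).

## 2. The algebraic Ore case

A *$B$-space* is a Hilbert space with a nondegenerate representation of $B$. We use Rieffel's standard identifications
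$$X\odot X^*\cong\mathcal K(X),\qquad X^*\odot X\cong\overline{\operatorname{span}}\langle X,X\rangle$$
for a Hilbert module $X$ and its dual $X^*$.

Let $Y$ be a right $P$-set such that $p\mapsto yp$ is injective for every $y$. For $y=xp$, put $E_{x,y}=E_p$. A *field* on $F\subset Y$ consists of $B$-spaces $K_x$ $(x\in F)$ and $B$-linear unitaries
$$E_{x,y}\odot K_y\to K_x,\quad \xi\odot k\mapsto \xi k\qquad(x\le y\text{ in }F).$$
We require $\xi(\zeta k)=(\xi\zeta)k$, and that for $x=y$ the map is the action of $B$.

If every $p$ acts bijectively on $Y$, a field on $Y$ defines a nondegenerate representation on $\bigoplus_yK_y$. It is faithful if some $K_y$ is faithful.

**Proposition 2.1.** *If $P$ has a cofinal sequence $e=a_0\le a_1\le\cdots$, every faithful product system over $P$ has a faithful nondegenerate representation.*

*Proof.* We first use a Baire argument of Mittag-Leffler type. Put $X_n=E_{a_n}$, let $A_n$ be its algebra of adjointable operators, and let $J_n=\mathcal K(X_n)$. By faithfulness, $T\mapsto T\odot1$ embeds $A_n$ unitally in $A_{n+1}$. Let $A$ be the C\*-inductive limit. For $m\ge n$, the algebra $J_n$ acts nondegenerately on $X_m$, so $J_nJ_m$ is total in $J_m$.

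In the weak\* compact state space of $A$, the sets
$$O_{n,k}=\{\varphi:\|\varphi|_{J_n}\|>1-1/k\}$$
are open. They are also dense. Indeed, it suffices to approximate a given state on finitely many elements of some $A_m$ with $m\ge n$. If $N$ is a faithful $B$-space, then $A_m$ acts faithfully on $X_m\odot N$. Convex combinations of vector states of this representation are therefore dense in the state space of $A_m$. They have norm one on $J_n$, which acts nondegenerately, and they extend to states of $A$.

By Baire's theorem, the states having norm one on every $J_n$ are dense. The sum of their GNS representations is thus a faithful representation of $A$ on a space $H$. Each of the GNS vectors $h$ lies in $\overline{J_mH}$ for every $m$. Hence
$$A_mh\subset\overline{J_mH}\subset\overline{J_nH}\qquad(m\ge n),$$
and every $J_n$ acts nondegenerately on $H$.

Put $L_n=X_n^*\odot_{J_n}H$. Then $L_0$ is a faithful $B$-space, and $H\cong X_n\odot L_n$ as representations of $A_n$. Using this identification at level $n+1$, we obtain $B$-linear isometries
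$$L_n\cong X_n^*\odot X_n\odot E_{a_n,a_{n+1}}\odot L_{n+1}\hookrightarrow E_{a_n,a_{n+1}}\odot L_{n+1}.$$

The monoid $P$ is right Ore, so by Ore's theorem it embeds in a group $G=PP^{-1}$. Every $g\in G$ satisfies $g\le a_n$ for large $n$. The isometries above define Hilbert space inductive limits
$$K_g=\varinjlim_n\,E_{g,a_n}\odot L_n .$$
The multiplication unitaries $E_{g,h}\odot E_{h,a_n}\odot L_n\to E_{g,a_n}\odot L_n$ are associative and commute with the connecting maps. They therefore define a field on $G$. Finally, $K_e\supset L_0$ is faithful. ∎

## 3. From algebraic to continuous representations

Let $P$ be a submonoid of a locally compact Hausdorff group $G$, with interior $\Omega\neq\emptyset$. Note that $P\Omega P\subset\Omega$. The right ideal $\Omega$ is connected if $P$ is right Ore. It is also connected if $e\in\overline\Omega$, since any two of its points then have a common lower bound in $\Omega$.

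**Proposition 3.1.** *Suppose that the right ideal $\Omega$ is connected. If a continuous product system over $P$ has a faithful nondegenerate representation, then it has a continuous one.*

*Proof.* Write the given representation on $K$ as $(\xi,k)\mapsto\xi k$. As in [2, 11], the new representation will act by translation on a space of square integrable sections.

*Step 1: regular functions.* Given $x,y\in\Gamma$ and $p_0,q_0\in P$, choose $z\in\Gamma$ with $z_{p_0q_0}=x_{p_0}y_{q_0}$. Then
$$\|x_py_q-z_{pq}\|\to0\quad\text{as }(p,q)\to(p_0,q_0).\tag{1}$$

For $c\in G$, let $\mathcal S_c$ be the span of the functions $g\mapsto x_{gc}k$ on $\Omega c^{-1}$, where $x\in\Gamma$ and $k\in K$. Pointwise inner products of elements of $\mathcal S_c$ are continuous. By nondegeneracy, the values of these functions at any one point are dense in $K$.

Let $g_0c\in\Omega$. Call a $K$-valued function $\sigma$ *$c$-regular at $g_0$* if, for every $\varepsilon>0$, some $\tau\in\mathcal S_c$ satisfies $\|\sigma(g)-\tau(g)\|<\varepsilon$ on a neighbourhood of $g_0$. Inner products of such functions are continuous at $g_0$.

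We claim that this notion does not depend on $c$. Since $\Omega$ is connected, it suffices to compare $c$ with $d=cq$ for $q\in P$. Approximate $k$ by a finite sum $\sum y^i_qk_i$ with $y^i\in\Gamma$, and apply (1). This shows that $g\mapsto x_{gc}k$ is $d$-regular at $g_0$. So $c$-regularity implies $d$-regularity.

Conversely, let $\sigma$ be $d$-regular at $g_0$, and choose $\tau\in\mathcal S_c$ with $\|\sigma(g_0)-\tau(g_0)\|<\varepsilon$. Since $\sigma-\tau$ is $d$-regular, its norm is continuous at $g_0$, so the inequality persists near $g_0$. This proves the claim.

Let $\mathcal C$ be the space of compactly supported functions $G\to K$ that are regular at every point. It is a $C(G)$-module with continuous pointwise inner products. Multiplying elements of $\mathcal S_c$ by cutoff functions shows that $\{\sigma(g):\sigma\in\mathcal C\}$ is dense in $K$ for each $g$. Let $H$ be the completion of $\mathcal C$ for the inner product $\int\langle\sigma(g),\sigma'(g)\rangle\,dg$, with left Haar measure.

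*Step 2: the representation.* Define
$$(\eta_p(\xi)\sigma)(g)=\xi\,\sigma(p^{-1}g).$$
Fix $x\in\Gamma$, $\sigma\in\mathcal C$ and $(p_0,g_0)\in P\times G$. Choose $c$ with $p_0^{-1}g_0c\in\Omega$, so that also $g_0c\in\Omega$. Approximate $\sigma$ near $p_0^{-1}g_0$ by an element of $\mathcal S_c$ and apply (1). For each $\varepsilon>0$, this gives $\tau\in\mathcal S_c$ with
$$\|x_p\sigma(p^{-1}g)-\tau(g)\|<\varepsilon\quad\text{for }(p,g)\text{ near }(p_0,g_0).\tag{2}$$
In particular, $\eta_p(\xi)$ preserves $\mathcal C$. Boundedness and the representation identities follow from those on $K$ and left invariance of the measure.

If $b\ne0$, some $\sigma\in\mathcal C$ has $b\sigma(e)\neq0$. Continuity of $\|b\sigma(\cdot)\|$ then gives $\pi(b)\ne0$. So the representation is faithful.

*Step 3: continuity.* By (2), the function $(p,g)\mapsto\langle\sigma'(g),x_p\sigma(p^{-1}g)\rangle$ is jointly continuous for $\sigma,\sigma'\in\mathcal C$. It vanishes for $g$ outside a fixed compact set. Hence the locally bounded map $p\mapsto\eta_p(x_p)$ is weakly continuous. Since $\|\eta_p(x_p)h\|^2=\langle h,\pi(\langle x_p,x_p\rangle)h\rangle$ is continuous in $p$, the map is strongly continuous.

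*Step 4: nondegeneracy.* The span of $\eta_p(E_p)\mathcal C$ is a $C(G)$-submodule of $\mathcal C$ whose values are dense in $K$ at every point. An approximation to $\sigma\in\mathcal C$ at one point persists on a neighbourhood. A partition of unity therefore gives uniform approximations to $\sigma$ from this submodule, supported in a fixed compact set. These converge in $H$. ∎

**Proof of sufficiency in Theorem A.** If $P$ is right Ore, then $PP^{-1}$ is an open subgroup, hence closed and σ-compact. It is covered by the open sets $p\Omega^{-1}$ $(p\in P)$, because $pq^{-1}=(p\omega)(q\omega)^{-1}$ for $\omega\in\Omega$. A countable subcover gives a countable cofinal subset of $P$. The Ore condition then gives an increasing cofinal sequence. Apply Propositions 2.1 and 3.1. ∎

For Hilbert spaces there is a short measurable version. As in [12], a measurable product system is a measurable field of nonzero separable Hilbert spaces for which $(p,q)\mapsto\langle z_{pq},x_py_q\rangle$ is measurable for all measurable sections $x,y,z$.

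**Proposition 3.2.** *Let $P$ be a right Ore Borel submonoid with nonempty interior of a second countable locally compact group. Every measurable Hilbert product system over $P$ is concrete.*

*Proof.* Take $G=PP^{-1}$, an increasing cofinal sequence $(a_n)$, and unit vectors $v_n\in E_{a_n,a_{n+1}}$. For each $g\in G$ we have $ga_n\in P$ for large $n$. Let $H_g=\varinjlim E_{ga_n}$ under the isometries $\xi\mapsto\xi v_n$.

Let $x$ run through a fundamental sequence of measurable sections of $E$. The sections $g\mapsto x_{ga_n}$, set to zero where $ga_n\notin P$, are total in each $H_g$ and have measurable inner products. So $(H_g)$ is a measurable field.

Left multiplication gives associative unitaries $E_p\otimes H_g\to H_{pg}$, whose matrix coefficients are jointly measurable by the measurability axiom. Thus $(\eta_p(\xi)\sigma)(g)=\xi\sigma(p^{-1}g)$ defines a nondegenerate representation on the nonzero separable space $\int_G^\oplus H_g\,dg$. It is measurable by Fubini's theorem. ∎

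## 4. Existence without the Ore condition

We first enlarge $P$ to a set on which it acts bijectively, and then construct fields along trees. Chen [3] relates amalgamation over finite posets to simple connectivity of up-sets and to a tree-like structure. That result suggested condition $(I_2)$, but is not used in the proofs.

### 4.1 Making the action bijective

In this subsection, $(I)$ denotes either $(I_2)$ or $(I_\infty)$. Both include connectedness of the whole set.

**Lemma 4.1.** *A preordered set $Y$ satisfies $(I)$ in each of the following cases.*

*(a) $Y=Y_1\cup Y_2$, where the $Y_i$ are up-sets satisfying $(I)$ and $V=Y_1\cap Y_2$ is nonempty and connected.*

*(b) $Y$ is the union of a chain of up-sets $Y_\alpha$ satisfying $(I)$.*

*Proof.* In both cases $Y$ is connected.

(a) We first show that $W\cap Y_1$ is connected for every connected up-set $W$. Suppose $W\cap Y_1=A\sqcup A'$ with $A,A'$ up-sets. For each component $C$ of $W\cap Y_2$, the set $C\cap Y_1=C\cap V$ is connected, by $(I_2)$ in $Y_2$. So $C$ meets at most one of $A,A'$. Adjoin to $A$ the components that meet it, and adjoin the other components to $A'$. This partitions $W$ into two up-sets, so $A$ or $A'$ is empty. Symmetrically, $W\cap Y_2$ is connected.

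Now let $J=\bigcap W_\lambda$ be an intersection of connected up-sets, two of them in the case of $(I_2)$. Both sets $J\cap Y_i$ are connected, and we may assume both are nonempty. Then each $W_\lambda$ meets $V$, so $(W_\lambda\cap Y_1)\cup V$ is connected. By $(I)$ in $Y_1$, the intersection $(J\cap Y_1)\cup V$ of these sets is connected. Hence $J\cap V\ne\emptyset$, and $J$ is connected.

(b) Let $x,y\in W\cap W'$, where $W,W'$ are connected up-sets. Join $x$ to $y$ by a path in $W$ and by a path in $W'$. The two paths generate connected up-sets in some $Y_\alpha$. Their intersection is connected, contains $x,y$, and lies in $W\cap W'$. This proves $(I_2)$.

In the case of $(I_\infty)$, it follows that each $W_\lambda\cap Y_\alpha$ is connected. So $\bigcap W_\lambda$ is the union of the chain of connected sets $\bigcap_\lambda (W_\lambda\cap Y_\alpha)$. ∎

**Proposition 4.2.** *If $P$ satisfies $(I)$, there is a nonempty right $P$-set $Y$ satisfying $(I)$ such that all maps $y\mapsto yp$ are bijective and all maps $p\mapsto yp$ are injective. If $P$ is countable, so is $Y$.*

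*Proof.* Call a nonempty $P$-set *admissible* if it satisfies $(I)$ and the maps of both kinds are injective. The monoid $P$ itself is admissible. We use the following uniqueness principle: two equivariant maps from a connected $P$-set into an admissible one coincide if they agree at one point. Indeed, agreement passes upwards by equivariance and downwards by injectivity.

Let $Y$ be admissible, $y\in Y$ and $p\in P$. We construct an admissible $Y'\supset Y$ with $y\in Y'p$.

Consider the equivariant maps into $Y$ that are defined on a connected right ideal containing $p$ and send $p$ to $y$. One such map is $pq\mapsto yq$. By $(I_2)$ in $P$ and uniqueness, any two agree on their common domain. So there is a largest such map, $\phi:V\to Y$.

The map $\phi$ is injective. First, it is injective on each principal right ideal in $V$. Next, suppose it is injective on connected right ideals $V_1,V_2\subset V$ that meet. The set $\phi(V_1)\cap\phi(V_2)$ is connected by $(I_2)$ in $Y$, so the two inverse maps agree on it by uniqueness. Hence $\phi$ is injective on $V_1\cup V_2$. Induction along a path now shows that $\phi$ separates any two points of $V$.

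Form $Y'$ from $Y\sqcup P$ by identifying each $v\in V$ with $\phi(v)$. It satisfies $(I)$ by Lemma 4.1(a). Each orbit $zP$ lies in $Y$ or in $P$, so the maps $s\mapsto zs$ are injective.

Suppose $qs=zs$ in $Y'$, with $q\in P$ and $z\in Y$. Then $qs\in V$ and $\phi(qs)=zs$. By uniqueness, the map $qt\mapsto zt$ agrees with $\phi$ on the connected set $qP\cap V$. Maximality gives $q\in V$ and $\phi(q)=z$. Thus each $s$ acts injectively, and $Y'$ is admissible. By construction, $y\in Y'p$.

By Lemma 4.1(b), unions of chains of admissible sets are admissible. Transfinite iteration therefore gives admissible sets $P=Y_0\subset Y_1\subset\cdots$ with $Y_n\subset Y_{n+1}p$ for all $n$ and $p$. Their union is the required $Y$. If $P$ is countable, each point of $Y$ is comparable with only countably many points. Since $Y$ is connected, it is countable. ∎

### 4.2 Trees

Let $Y$ be a nonempty preordered set. A *labelled tree* is a graph-theoretic tree $T$ with a map $f$ from its vertices to $Y$ such that adjacent vertices have comparable labels. For $F\subset Y$, an *$F$-tree* is a labelled tree together with nonempty subtrees
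$$T_x\subset f^{-1}({\uparrow}x)\quad(x\in F),\qquad T_y\subset T_x\ \text{ whenever }x\le y.$$

**Lemma 4.3.** *(a) If $Y$ is countable and satisfies $(I_\infty)$, a $Y$-tree exists.*

*(b) If $Y$ satisfies $(I_2)$, an $F$-tree exists for every finite $F\subset Y$.*

*Proof.* (a) Call a labelled tree *convex* if $f^{-1}(V)$ is a subtree or empty for every connected up-set $V$. A single vertex is convex. Given a finite convex tree $T$ and $x\in Y$, we extend $T$ to a finite convex tree in which $x$ is a label.

Let $\mathcal D$ be the family of connected up-sets that contain $x$ and meet $f(T)$. For $V,W\in\mathcal D$, the set $f^{-1}(V)\cup f^{-1}(W)=f^{-1}(V\cup W)$ is a subtree. So the two preimages either meet or are joined by an edge. In the second case, an endpoint with the larger label lies in both. Thus they always meet. Pairwise intersecting subtrees of a finite tree have a common vertex. Hence there is a vertex $t$ with $f(t)\in C:=\bigcap\mathcal D$.

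By $(I_\infty)$, the set $C$ is connected. Choose a shortest path $f(t)=z_0,\dots,z_n=x$ in $C$. Then $z_i$ and $z_j$ are incomparable whenever $|i-j|>1$. Attach at $t$ a new branch with labels $z_1,\dots,z_n$. To prove convexity, it suffices to check two statements for a connected up-set $V$.

* *If $V$ meets $f(T)$ and contains $z_k$, with $k\ge1$, then it contains $z_{k-1}$.* The set $V\cup\bigcup_{l\ge k}{\uparrow}z_l$ belongs to $\mathcal D$, so it contains $z_{k-1}$. By incomparability, $z_{k-1}\in V\cup{\uparrow}z_k=V$.
* *If $z_i,z_k\in V$ and $i<j<k$, then $z_j\in V$.* The set $V\cup\bigcup_{l\le i}{\uparrow}z_l\cup\bigcup_{l\ge k}{\uparrow}z_l$ belongs to $\mathcal D$, so it contains $z_j$. By incomparability, $z_j\in V\cup{\uparrow}z_i\cup{\uparrow}z_k=V$.

Enumerate $Y$, extend successively, and take the union. This is a convex tree with $f$ surjective. Put $T_x=f^{-1}({\uparrow}x)$.

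(b) Let $\lambda(y)=\{x\in F:x\le y\}$, and order the finite set $Z=\lambda(Y)$ by inclusion. The monotone surjection $\lambda$ maps connected sets to connected sets. For $S\in Z$, the set $\lambda^{-1}({\uparrow}S)=\bigcap_{x\in S}{\uparrow}x$ is connected by $(I_2)$. It follows that preimages of connected up-sets are connected. So $Z$ satisfies $(I_2)$ and, being finite, also $(I_\infty)$.

Take a $Z$-tree with labelling $\bar f$, and choose $f(v)\in\lambda^{-1}(\bar f(v))$ for each vertex $v$. Subdivide each edge $vw$, written so that $\bar f(v)\subset\bar f(w)$, and label it by a path from $f(v)$ to $f(w)$ in $\lambda^{-1}({\uparrow}\bar f(v))$. For $x\in F$, let $T_x$ be the subdivided subtree $T_{\lambda(x)}$. All its labels lie above $x$, and the required inclusions hold. ∎

Now let $Y$ be a $P$-set as in Proposition 4.2.

**Lemma 4.4.** *Suppose that a $B$-space $K$ satisfies $E_p\odot K\cong K$ for each $p$, with no compatibility required between these isomorphisms. If an $F$-tree exists, there is a field on $F$ with all fibres isomorphic to $K$.*

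*Proof.* Place a copy $K^v$ of $K$ at each vertex. Orient each edge $v\to w$ so that $f(v)\le f(w)$, and choose a $B$-linear unitary $E_{f(v),f(w)}\odot K^w\to K^v$. If the edge lies in $T_x$, tensoring with $E_{x,f(v)}$ gives a unitary
$$E_{x,f(w)}\odot K^w\to E_{x,f(v)}\odot K^v.$$
Since $T_x$ is a tree, these maps consistently identify all the spaces $E_{x,f(v)}\odot K^v$ $(v\in T_x)$ with a single $B$-space $K_x$.

For $x\le y$ and $v\in T_y\subset T_x$, multiplication $E_{x,y}\odot E_{y,f(v)}\to E_{x,f(v)}$ defines a unitary $E_{x,y}\odot K_y\to K_x$. By associativity in $E$, this unitary is the same for adjacent vertices of $T_y$, so it does not depend on $v$. For $x\le y\le z$, associativity follows by computing at one vertex of $T_z$. ∎

**Proof of sufficiency in Theorem B(3).** Proposition 4.2 gives a countable $Y$ satisfying $(I_\infty)$. Apply Lemma 4.3(a) and then Lemma 4.4 with $K=\ell^2(\mathbb N)$. The resulting field gives a nondegenerate representation on the nonzero separable space $\bigoplus_yK_y$. ∎

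**Proof of sufficiency in Theorem B(2).** Let $E$ be proper and faithful. Choose an infinite cardinal $\kappa$ bounding the cardinalities of all $E_p$ and the dimension of the universal representation of $B$. Let $K$ be the sum of $\kappa$ copies of that representation. Decomposition into cyclic representations shows that every $B$-space of dimension at most $\kappa$ embeds in $K$. In particular, $E_p\odot K$ embeds in $K$.

Conversely, every state of $B\subset\mathcal K(E_p)$ extends to a state of $\mathcal K(E_p)$. The GNS space $N$ of the extension is $E_p\odot(E_p^*\odot N)$, and $E_p^*\odot N$ embeds in $K$. So $E_p\odot K$ contains every cyclic representation of $B$. It is isomorphic to its own $\kappa$-fold multiple, so it contains $K$. The Schröder–Bernstein theorem for representations now gives $E_p\odot K\cong K$.

Take $Y$ from Proposition 4.2. Lemmas 4.3(b) and 4.4 give a field $(K^F_y)$ with faithful fibres on each finite $F\subset Y$. We combine these by an ultraproduct, a device also used in [12].

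Choose an ultrafilter on the finite subsets of $Y$ containing all the sets $\{F:F\supset F_0\}$. Let $\widehat K_y$ be the ultraproduct of the spaces $K_y^F$. Then $K_y=\overline{B\widehat K_y}$ is a faithful $B$-space.

Multiplication by $\xi\in E_{x,y}$ induces an operator $\ell_\xi:\widehat K_y\to\widehat K_x$. These operators inherit the product and inner product identities. Since $E_{x,y}=\overline{BE_{x,y}B}$, the ranges of $\ell_\xi$ and $\ell_\xi^*$ lie in $K_x$ and $K_y$ respectively. We obtain associative isometries $E_{x,y}\odot K_y\to K_x$.

To prove surjectivity, let $b\in B$ and $\varepsilon>0$. By properness, the action of $b$ on $E_{x,y}$ is within $\varepsilon$ of a finite rank operator $\sum\xi_i\zeta_i^*$. Therefore
$$\Big\|b-\sum\ell_{\xi_i}\ell_{\zeta_i}^*\Big\|\le\varepsilon$$
on each $K_x^F\cong E_{x,y}\odot K^F_y$ with $x,y\in F$, and hence on $\widehat K_x$. So $b\widehat K_x$ lies in the closed span of $E_{x,y}K_y$. We have constructed a field on $Y$ with faithful fibres. ∎

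## 5. Necessity

### 5.1 Systems defined by endomorphisms

Let $\alpha_p:B\to M(B)$ be injective nondegenerate homomorphisms with $\alpha_e=\mathrm{id}$ and $\alpha_q\alpha_p=\alpha_{pq}$. They define a faithful product system: take $E_p=B$, with product $x\cdot y=\alpha_q(x)y$ for $x\in E_p$ and $y\in E_q$. It is proper if $\alpha_p(B)\subset B$ for all $p$.

In a nondegenerate representation, the formula $u_p\pi(x)=\eta_p(x)$ defines unitaries satisfying
$$u_pu_q=u_{pq},\qquad u_p^*\pi(b)u_p=\pi(\alpha_p(b))\quad(b\in M(B)).\tag{3}$$

For example, let $B=C(\{0,1\}^P)$ with coordinate functions $z_q$, and put $\alpha_p(z_q)=z_{qp}$. This system is proper and faithful. In a faithful nondegenerate representation, $u_p^*\pi(z_e)u_p=\pi(z_p)$, so $p\mapsto u_p$ embeds $P$ in a group. For necessity in B(1) and B(2), we may therefore assume that $P$ lies in a group $G$.

### 5.2 The Ore condition

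**Proposition 5.1.** *Let $P$ be a submonoid with nonempty interior $\Omega$ of a locally compact Hausdorff group $G$, possibly discrete. If $P$ is not right Ore, some faithful continuous product system over $P$ has no nondegenerate representation on a nonzero space.*

*Proof.* Passing to an open subgroup, assume that $P$ generates $G$. Choose $p_1,p_2\in P$ with $p_1P\cap p_2P=\emptyset$, and choose $\omega\in\Omega$. The sets $O_i=p_i\Omega$ are disjoint open up-sets of $G$. The sets $F_i=p_i\omega\overline P$ are closed up-sets with nonempty interior. Moreover $F_i\subset O_i$: for $g\in\overline P$ we have $\omega gp^{-1}\in\Omega$ for some $p\in P$ near $g$, so $\omega g\in\Omega$.

Choose disjoint countable dense sets $D_1,D_2\subset[0,1]$. Inside the algebra $\ell^\infty[0,1]$ of all bounded functions, define C\*-subalgebras
$$A_g=\begin{cases}C[0,1],&g\notin O_1\cup O_2,\\ C[0,1]+c_0(D_i),&g\in O_i\setminus F_i,\\ c_0(D_i),&g\in F_i.\end{cases}$$
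For $g\le h$, the algebra $A_g$ acts nondegenerately on $A_h$ by multiplication. This action is faithful, because a continuous function whose restriction to $D_i$ belongs to $c_0(D_i)$ is zero.

Put
$$B=\{f\in C_0(G,\ell^\infty[0,1]):f(g)\in A_g\text{ for all }g\},\qquad \alpha_p(f)(g)=f(gp^{-1}).$$
Evaluation $B\to A_g$ is onto. To see this, use $C[0,1]$-valued functions supported outside $F_1\cup F_2$ and $c_0(D_i)$-valued functions supported in $O_i$.

Consequently, $\alpha_p:B\to M(B)$ is injective. The span of $\alpha_p(B)B$ is a $C_0(G)$-module whose values are dense in each $A_g$, so a partition of unity shows that $\alpha_p$ is nondegenerate. Translation is continuous on $C_0(G,\ell^\infty[0,1])$. The associated product system is therefore continuous, with $\Gamma=C(P,B)$.

Take any nondegenerate representation on $H$. Both $C_0(G)$ and $C[0,1]$ act nondegenerately on $B$ as multipliers. Let $Z\in\mathcal B(H)$ be the image of the identity function of $[0,1]$, and let $R_i$ be its spectral projection for $D_i$. By (3), $Z$ and $R_i$ commute with every $u_p$.

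Let $\phi\in C_c(G)$ be supported in $F_i$, and let $f\in B$. Then $\phi f$ is a norm limit of finite sums of the elements $\phi f1_{\{d\}}\in B$, $d\in D_i$. The range of $\pi(\phi f1_{\{d\}})$ lies in $\ker(Z-d)$. Hence $(1-R_i)\pi(\phi)=0$.

Thus $\{\phi\in C_0(G):(1-R_i)\pi(\phi)=0\}$ is a nonzero closed ideal. By (3), it is invariant under right translation by $P$ and $P^{-1}$, hence by $G$. It must be all of $C_0(G)$, so $R_1=R_2=1$. Since $R_1R_2=0$, we get $H=0$. ∎

This completes the proof of Theorem A.

### 5.3 Countable cofinality

Suppose $P\subset G$. Let $X_g$ $(g\in G)$ be nonempty sets forming an inverse system with surjective maps $r_{g,h}:X_h\to X_g$ for $g\le h$. Define
$$B=c_0\Big(\bigsqcup_gX_g\Big),\qquad \alpha_p(f)(x)=f(r_{hp^{-1},h}(x))\quad(x\in X_h).$$
This gives a faithful product system, which is proper if all $X_g$ are finite.

In a faithful nondegenerate representation, put $Q_p(x)=u_p\pi(\delta_x)u_p^*$ for $p\in P$ and $x\in X_p$. For fixed $p$, these are nonzero mutually orthogonal projections. By (3),
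$$Q_p(x)=\sum_{r_{p,q}(y)=x}Q_q(y)\qquad(p\le q).\tag{4}$$

**Proof of necessity in Theorem B(1).** By §5.1 and Proposition 5.1, $P$ is a right Ore submonoid of a group $G$. We use a variant of Henkin's inverse system [4].

Let $X_g$ be the set of nonempty finite sequences in $G$ whose last entry is $\ge g$ and whose other entries are not. Let $r_{g,h}$ truncate a sequence after its first entry $\ge g$. This map is surjective: an element of $X_g$ either belongs to $X_h$ already, or does so after appending $h$.

A unit vector in the range of $\sum_xQ_e(x)$ gives, by (4), compatible atomic probability measures $\mu_p$ on $X_p$. For a finite sequence $w$, put
$$m_p(w)=\mu_p\{x:w\text{ is an initial segment of }x\}.$$
This is increasing in $p$, and $\sum_{|w|=n}m_p(w)\le1$. Since $P$ is directed, also $\sum_{|w|=n}\sup_pm_p(w)\le1$ for every $n$.

Hence only countably many sequences are atoms of any of the measures $\mu_p$. Each $\mu_p$ has an atom, so the last entries of these sequences form a countable cofinal subset of $P$. Directedness gives an increasing cofinal sequence. ∎

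### 5.4 A sign obstruction

Suppose $(I_2)$ fails. Then there are connected right ideals $V,W$ with $V\cap W=A\sqcup A'$, where $A,A'$ are nonempty right ideals. Neither $V$ nor $W$ equals $P$, so $e\notin O:=V\cup W$. For $g\le h$ in $O$, put
$$c(g,h)=\begin{cases}-1,&g\notin V\text{ and }h\in A',\\ 1,&\text{otherwise.}\end{cases}$$
On $V$ we have $c=1$. On $W$ we have $c(g,h)=\chi(g)\chi(h)$, where $\chi=-1$ on $A'$ and $\chi=1$ elsewhere. Every chain $g\le h\le k$ in $O$ lies in $V$ or in $W$, so $c(g,h)c(h,k)=c(g,k)$.

Suppose a function $s$ from $O$ to a complex vector space satisfies
$$s(g)=c(g,h)s(h)\qquad(g\le h).\tag{5}$$
By connectedness, $s$ is constant on $V$ and $\chi s$ is constant on $W$. Comparing a point of $A$ with a point of $A'$ shows that $s=0$.

**Proof of necessity in Theorem B(2).** Assume that $P\subset G$ and that $(I_2)$ fails. In §5.3, let $X_g=\{\pm1\}$ for $g\in O$, and let $X_g$ be a point otherwise. For $g\in O$, let $r_{g,h}$ be multiplication by $c(g,h)$. The resulting system is proper and faithful. In a faithful nondegenerate representation, (4) would make $s(p)=Q_p(1)-Q_p(-1)$ a nonzero solution of (5), which is impossible. ∎

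### 5.5 Hilbert product systems

A *set system* consists of nonempty sets $M_p$, with $M_e$ a point, and associative bijections $M_p\times M_q\to M_{pq}$. It defines a Hilbert product system $E_p=\ell^2(M_p)$. In a nondegenerate representation, the isometries $S_m=\eta_p(\delta_m)$ satisfy
$$S_mS_{m'}=S_{mm'},\qquad \sum_{m\in M_p}S_mS_m^*=1\quad\text{(strongly)}.\tag{6}$$

**Proof of necessity in Theorem B(3).** Let $P$ be countable, and assume that every Hilbert product system over $P$ with separable fibres is concrete.

*Step 1: $P$ embeds in a group.* This is due to Sundar [12], and we include a version of the argument. Let $M_p$ consist of the finite subsets of $P\setminus Pp$, with product $m\cdot m'=mq\cup m'$ for $m'\in M_q$. This is a set system because $P\setminus Ppq=(P\setminus Pp)q\sqcup(P\setminus Pq)$.

Take a nondegenerate representation on $H\ne0$, and let $\mathcal F$ be the set of finite subsets of $P$. The formula
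$$w_p(\delta_F\otimes S_mh)=\delta_{Fp\cup m}\otimes h\qquad(m\in M_p)$$
defines unitaries on $\ell^2(\mathcal F)\otimes H$ with $w_qw_p=w_{pq}$. The image of $\delta_{\{e\}}\otimes H$ under $w_p$ is the sum of the spaces $\delta_F\otimes H$ with $F\cap Pp=\{p\}$. The smallest such $F$ is $\{p\}$, so $w_p$ determines $p$. Hence $p\mapsto w_p^*$ embeds $P$ in a group $G$.

*Step 2: a construction of set systems.* Suppose we are given nonempty sets $N_{g,h}$ for $g\le h$ in $G$, with each $N_{g,g}$ a point, and associative bijections $N_{g,h}\times N_{h,k}\to N_{g,k}$. Then
$$\widetilde M_p=\prod_{g\in G}N_{g,gp},\qquad (mm')(g)=m(g)\,m'(gp)\quad(m\in\widetilde M_p)$$
is a set system. Choose one element in each $\widetilde M_p$, and close this collection under taking products and factors. Since $P$ is countable, the result is a set system $(M_p)$ with countable fibres.

By hypothesis, $(M_p)$ has a nondegenerate representation on some $H\ne0$. For a bounded function $\phi$ on $N_{e,p}$, put
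$$\Pi_p(\phi)=\sum_{m\in M_p}\phi(m(e))S_mS_m^*.$$
Each $\Pi_p$ is a unital \*-homomorphism. For $p\le q$, let $r:N_{e,q}\cong N_{e,p}\times N_{p,q}\to N_{e,p}$ be the first projection. Then (6) gives
$$\Pi_p(\phi)=\Pi_q(\phi\circ r).\tag{7}$$

*Step 3: $(I_2)$ holds.* Otherwise, take $O$ and $c$ from §5.4. Let $N_{g,h}=\{\pm1\}$ if $g\notin O$ and $h\in O$, and let $N_{g,h}=\{*\}$ otherwise. For $g\le h\le k$, define the nontrivial products by
$$(\varepsilon,*)\mapsto c(h,k)\varepsilon,\qquad(*,\varepsilon)\mapsto\varepsilon.$$
They are associative by the cocycle identity for $c$. For $p\in O$ we have $N_{e,p}=\{\pm1\}$. By (7), the unitaries $s(p)=\Pi_p(\mathrm{id})$ satisfy (5). They must therefore vanish, a contradiction.

*Step 4: $(I_\infty)$ holds.* Otherwise, some intersection $J$ of connected right ideals splits as $A\sqcup A'$, with $A,A'$ nonempty right ideals. Since $P$ is countable, a countable subfamily has the same intersection. By Step 3, we may write $J=\bigcap_nV_n$ with connected right ideals $V_1\supset V_2\supset\cdots$. Since $e\notin J$, we may assume $e\notin V_1$.

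For $g\le h$ in $G$, put
$$\Delta_{g,h}=\{n:g\notin V_n,\ h\in V_n\}.$$
Then $\Delta_{g,k}=\Delta_{g,h}\sqcup \Delta_{h,k}$. The set $\Delta_{g,h}$ is infinite exactly when $g\notin J$ and $h\in J$.

Let $N_{g,h}$ consist of the functions $\Delta_{g,h}\to\{\pm1\}$, subject to one restriction when the domain is infinite: they must be eventually $1$ if $h\in A$, and eventually $-1$ if $h\in A'$.

Taking unions of functions gives associative bijections $N_{g,h}\times N_{h,k}\to N_{g,k}$. Only the case $g\notin J$, $k\in J$ needs checking. If $h\notin J$, then $\Delta_{g,h}$ is finite. If $h\in J$, then $\Delta_{h,k}$ is empty and $h,k$ lie in the same part of $J$. In both cases the restrictions match.

Apply Step 2. For $p\in V_n$, evaluation at $n$ is a function $\mathrm{ev}_n$ on $N_{e,p}$. By (7) and connectedness of $V_n$, the operator $s_n=\Pi_p(\mathrm{ev}_n)$ does not depend on $p\in V_n$.

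Computing with a fixed $p\in A$ shows that $s_n\to1$ strongly, since $s_n$ is eventually the identity on each $S_mH$, $m\in M_p$. Computing with a fixed $p\in A'$ shows in the same way that $s_n\to-1$ strongly. This contradicts $H\ne0$. ∎

This completes the proof of Theorem B.

## 6. The three conditions are distinct

A countable monoid has an increasing cofinal sequence exactly when it is right Ore, that is, when every right ideal is connected. So for countable cancellative monoids the conditions of Theorem B satisfy
$$\text{right Ore}\ \Longrightarrow\ (I_\infty)\ \Longrightarrow\ (I_2).$$
Neither implication reverses, and $(I_2)$ can fail for submonoids of groups.

**The free monoid $\mathbb F_2^+=\langle a,b\rangle$.** Its connected right ideals are the principal ones and the empty set. This family is closed under intersections. So $(I_\infty)$ holds, but the Ore condition fails.

**The monoid $P=\mathbb N\times\mathbb F_2^+$.** Projection onto $\mathbb F_2^+$ preserves finite intersections of right ideals, and a right ideal is connected exactly when its projection is. Both facts follow by taking the $\mathbb N$-coordinate large. So $(I_2)$ holds.

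However, if $c$ generates $\mathbb N$, the connected right ideals $aP\cup c^nP\cup bP$ have intersection $aP\sqcup bP$. Thus $(I_\infty)$ fails. Every Hilbert product system over $P$ with finite-dimensional fibres has a nonzero nondegenerate representation, but some system with separable fibres has none.

**The monoid $P=\mathbb F_2^+\times\mathbb F_2^+=\langle a,b\rangle\times\langle c,d\rangle$.** The connected right ideals $aP$ and $cP\cup bP\cup dP$ intersect in $acP\sqcup adP$. So $(I_2)$ fails.

Here there is even a counterexample with finite-dimensional fibres. Take the one-vertex 2-graph [7, §6] with blue edges $a_i,b_i$, red edges $c_j,d_j$ $(i,j=1,2)$, and relations
$$a_ic_j=c_ia_j,\qquad b_ic_j=c_ib_j,\qquad b_id_j=d_ib_j,\qquad a_id_j=d_ja_i.$$
Forgetting the indices maps its paths onto $P$, and the fibres form a set system. In a nondegenerate representation, (6) and the first three relations give
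$$S_{a_i}H=S_{c_i}H=S_{b_i}H=S_{d_i}H.$$
The range of the isometry $S_{a_1}S_{d_2}=S_{d_2}S_{a_1}$ then lies in both of the orthogonal spaces $S_{a_1}H$ and $S_{a_2}H$. Hence $H=0$.

## References

1. S. Albandik and R. Meyer, *Product systems over Ore monoids*, arXiv:1502.07768.
2. W. Arveson, *Continuous analogues of Fock space IV: essential states*, Acta Math. 164 (1990); *On the existence of $E_0$-semigroups*, arXiv:math/0605215.
3. R. Chen, *Amalgamable diagram shapes*, arXiv:1606.06777.
4. L. Henkin, *A problem on inverse mapping systems*, Proc. Amer. Math. Soc. 1 (1950).
5. I. Hirshberg, *Essential representations of C\*-correspondences*, arXiv:math/0411209.
6. Md A. Hossain and S. Sundar, *Reduced C\*-algebras of product systems: an $E_0$-semigroup and a groupoid perspective*, arXiv:2507.20319.
7. A. Kumjian and D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000).
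8. B. K. Kwaśniewski and W. Szymański, *Topological aperiodicity for product systems over semigroups of Ore type*, arXiv:1312.7472.
9. S. P. Murugan and S. Sundar, *On the existence of $E_0$-semigroups: the multiparameter case*, arXiv:1710.04649; *An essential representation for a product system over a finitely generated subsemigroup of $\mathbb Z^d$*, arXiv:1709.08152.
10. M. Skeide, *Unit vectors, Morita equivalence and endomorphisms*, arXiv:math/0412231.
11. M. Skeide, *Nondegenerate representations of continuous product systems*, arXiv:math/0607362.
12. S. Sundar, *Is every product system concrete?*, arXiv:2402.07607.
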